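# A SHORT PROOF OF STANFORD'S THEOREM ON VASSILIEV INVARIANTS AND PURE BRAIDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Stanford proved that two knots share all Vassiliev invariants of order less than $n$ exactly when one is obtained from the other by inserting, in a closed braid, a single element of the $n$th term of the lower central series of a pure braid group. We give a short proof, for invariants with values in arbitrary abelian groups. Its main step is one descending induction in a group of cubes of braids. It uses no Markov theorem and no calculus of relators or claspers.

## 0. INTRODUCTION

(0.1) The definition of Vassiliev invariants gives no hint of how two knots with the same invariants are related. Stanford [13] answered this question in the language of braids. Our purpose is to give a simpler proof of his result.

**Theorem 0.2** (Stanford)**:** Let $n\ge 1$. For knots $K_1$ and $K_2$ the following are equivalent.

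(a) Every Vassiliev invariant of order $<n$, with values in any abelian group, takes the same value on $K_1$ and $K_2$.

(b) For some $k$ there are $b\in B_k$ and $p\in \mathrm{LCS}_n(P_k)$ with $K_1=\overline{b}$ and $K_2=\overline{pb}$.

(0.3) Knots are oriented. We write $B_k$ and $P_k$ for the braid and pure braid groups on $k$ strands, and $\overline b$ for the usual closure of $b$. For a group $G$ we put $\mathrm{LCS}_1(G)=G$ and $\mathrm{LCS}_{j+1}(G)=[\mathrm{LCS}_j(G),G]$, where $[x,y]=xyx^{-1}y^{-1}$. Knots satisfying (b) are called *$\mathrm{LCS}_n$-equivalent*.

A singular knot with $n$ double points has resolutions $K_\epsilon$ indexed by $\epsilon\in\{0,1\}^n$, where the $i$th crossing is positive if $\epsilon_i=1$ and negative if $\epsilon_i=0$. Put $|\epsilon|=\sum\epsilon_i$. An invariant $v$ has *order $<n$* if $\sum_\epsilon(-1)^{|\epsilon|}v(K_\epsilon)=0$ for every such singular knot.

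(0.4) The implication (b) $\Rightarrow$ (a) is the easy one and goes back to [12]. Stanford's proof of the converse [13] has three parts. First, $\mathrm{LCS}_n$-equivalence is shown to be transitive, by a strengthened form of Markov's theorem. Second, the equivalence classes are shown to form a group. Third, a family of "relators" in the group rings $\mathbb ZP_k$ is rewritten by a double induction on length and order.

The simplest later version known to us uses the short-circuit closure of Mostovoy and Stanford [11]. It appears in Conant, Mostovoy and Stanford [4, Section 3] and in Chmutov, Duzhin and Mostovoy [3, Chapter 12]. That version keeps the induction over relators, and transitivity rests on a Markov-type theorem for the new closure. Goussarov [6] and Habiro [8] obtained related characterizations by developing a calculus of surgeries.

(0.5) Several of our ingredients come from this earlier work. Groups of knots under connected sum are due to Goussarov [5]. The plan of proving that the map to such a group is itself a Vassiliev invariant is that of Habiro [8, Theorem 6.18], and is also followed in [3] and [4]. The twist $t_k$, and the idea of sliding one braid around the closure to turn a product into a connected sum, are from [13]. Proposition 1.7 performs the whole slide with one conjugation; a formula of this kind for the short-circuit closure is in [11, Section 1.3]. Theorem 1.10 is proved by essentially Stanford's induction. Lemma 1.5 is Alexander's argument [1], which Birman [2] adapted to double points.

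(0.6) The simplification lies in two places.

The main one replaces all of the work with relators. We treat the $2^n$ resolutions of a singular knot as one element of a group $\Gamma$ of functions from $\{0,1\}^n$ to pure braids, and we descend the lower central series of $\Gamma$. At each stage the alternating sum is a homomorphism. It vanishes on generators because a commutator of fewer than $n$ generators ignores some coordinate of the cube. The group $\Gamma$ is the cube group of Host and Kra (see [9] and [7]). We do not know of an earlier use of it for this theorem.

The other is that transitivity needs no Markov theorem. An insertion takes place near an arc, and two arcs in space can be made disjoint. General position arguments of this sort are familiar from clasper theory [8].

(0.7) Section 1 constructs the group $G_n$ of $\mathrm{LCS}_n$-equivalence classes. Section 2 shows that the map from knots to $G_n$ has order $<n$ and deduces Theorem 0.2. We assume only general position and elementary facts about braids, including that conjugation and stabilization do not change the closure.

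## 1. KNOTS MODULO THE LOWER CENTRAL SERIES

(1.1) Fix $n\ge1$. We first check that $\mathrm{LCS}_n$-equivalence is an equivalence relation compatible with connected sum. We then give a formula for connected sums and use it to find inverses.

**Notation 1.2:** Let $\sigma_1,\sigma_2,\dots$ be the standard braid generators. Include $B_k$ in $B_{k+1}$ by adding a strand on the right, and let $P=\bigcup_k P_k$. Let $s$ be the homomorphism $\sigma_i\mapsto\sigma_{i+1}$. It adds a strand on the left, so $s(P_k)\subset P_{k+1}$. Put $t_k=\sigma_1\sigma_2\cdots\sigma_{k-1}$. The braid relations give
$$t_k\,g=s(g)\,t_k\qquad\text{for } g\in B_{k-1}.\tag{1.3}$$

For $x\in P_k$ let $\phi(x)$ be the knot $\overline{xt_k}$. Since $xt_{k+1}=xt_k\sigma_k$ is a stabilization of $xt_k$, this defines $\phi$ on all of $P$, and $\phi(1)$ is the unknot. We have $\mathrm{LCS}_n(P)=\bigcup_k\mathrm{LCS}_n(P_k)$. Hence $\phi(x)$ and $\phi(x')$ are $\mathrm{LCS}_n$-equivalent whenever $x$ and $x'$ are congruent modulo $\mathrm{LCS}_n(P)$.

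**Notation 1.4:** A *box* with $k$ strands on a knot $K\subset\mathbb R^3$ is an orientation-preserving embedding of $[0,k+1]\times[-1,1]\times[-1,1]$ which meets $K$ exactly in the segments $\{i\}\times\{0\}\times[-1,1]$, $1\le i\le k$, all oriented by the last coordinate. Its *core* is the arc $[0,k+1]\times\{0\}\times\{0\}$.

Given disjoint boxes with $k_1,\dots,k_r$ strands and braids $p_i\in P_{k_i}$, let $K(p_1,\dots,p_r)$ be the knot obtained by replacing the segments in the $i$th box with $p_i$. Its type does not change if $K$ and the boxes are moved together by an ambient isotopy. Nor does it change if a box is shrunk towards its core by scaling the last two coordinates. A closed braid $K=\overline b$ has an evident box for which $K(p)=\overline{pb}$.

**Lemma 1.5:** Given $r\ge0$ disjoint boxes on $K$, there are $y\in P$ and homomorphisms $e_i:P_{k_i}\to P$ such that, for all $p_1,\dots,p_r$,
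$$K(p_1,\dots,p_r)=\phi\big(e_1(p_1)\cdots e_r(p_r)\,y\big).$$
In particular, taking $r=0$, every knot is in the image of $\phi$.

*Proof:* Use cylindrical coordinates $(\rho,\theta,z)$ and project along the $z$-axis. Disjoint balls can be moved to any standard position by an ambient isotopy. So we may assume that the $i$th box is $D_i\times[0,\delta]$, where the $D_i$ are small rectangles placed side by side in the half-plane $\theta=0$, the second coordinate is $\theta$, and $\theta$ increases along the strands. Make the rest of $K$ polygonal, with a generic projection that does not pass across the boxes, and with $\theta$ increasing on the edges adjacent to the boxes.

Call an edge *bad* if $\theta$ decreases along it. Cut a bad edge into pieces, each containing at most one crossing. Replace each piece $AB$ in turn by two edges $AX$ and $XB$, where $X$ is generic and the projection of the triangle $ABX$ has the origin in its interior. Take $X$ very low if $AB$ contains an undercrossing, and very high otherwise. The triangle then misses the boxes and meets $K$ only in $AB$, so the replacement is an isotopy fixing the boxes. The new edges are not bad, and they do not cross the remaining pieces, which lie on the line $AB$. Thus one bad edge has been removed and the others are untouched. Repeating this, we make $K$ a closed braid about the $z$-axis, say with $N$ strands.

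After decreasing $\delta$, we may straighten this braid in the sector $0\le\theta\le\delta$. Let $b\in B_N$ be the part outside the sector. Then $K(p_1,\dots,p_r)$ is the closure of $e_1(p_1)\cdots e_r(p_r)\,b$, where $e_i:P_{k_i}\to P_N$ is induced by the inclusion of $D_i$ in the half-plane. The permutation of $b$ is an $N$-cycle, because $K$ is a knot. Conjugating $b$ and all the $e_i$ by one braid, we may assume that it is the permutation of $t_N$. Then $b=yt_N$ with $y\in P_N$. ∎

**Proposition 1.6:** $\mathrm{LCS}_n$-equivalence is an equivalence relation, and connected sum makes the set $G_n$ of its classes a commutative monoid.

*Proof:* Reflexivity follows from Lemma 1.5, and symmetry from $b=p^{-1}(pb)$.

Suppose that $K$ is $\mathrm{LCS}_n$-equivalent to both $K_1$ and $K_2$. Then there are two boxes on $K$, possibly overlapping, such that inserting some $p_i\in\mathrm{LCS}_n(P_{k_i})$ in the $i$th box gives $K_i$. Move the second box by an ambient isotopy preserving $K$, as follows. First slide it along $K$ so that the two cores meet $K$ in different points. Then perturb it away from $K$ so that the cores, being arcs in $\mathbb R^3$, become disjoint. Now shrink both boxes towards their cores until they are disjoint. Lemma 1.5 gives
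$$K_1=K(p_1,1)=\phi(e_1(p_1)y),\qquad K_2=K(1,p_2)=\phi(e_2(p_2)y).$$
Both $e_i(p_i)$ lie in $\mathrm{LCS}_n(P)$, so $K_1$ and $K_2$ are $\mathrm{LCS}_n$-equivalent. This proves transitivity.

Finally, let $K'=K(p)$ with $p\in\mathrm{LCS}_n(P_k)$, and let $L$ be any knot. Form $K\#L$ away from the box. Then $K'\#L=(K\#L)(p)$, which is $\mathrm{LCS}_n$-equivalent to $K\#L$ by Lemma 1.5. So connected sum is well defined on classes. ∎

**Proposition 1.7:** Let $x,y\in P_k$, and put $h=s(y)\,s^2(y)\cdots s^{k-1}(y)$. Then
$$\phi(y)\,\#\,\phi(x)=\phi(y\,hxh^{-1}).$$

*Proof:* Put $g=yh\in P_{2k-1}$, so that $s(g)=h\,s^k(y)$. By (1.3),
$$g^{-1}\,(y\,hxh^{-1}\,t_{2k})\,g\;=\;xh^{-1}s(g)\,t_{2k}\;=\;x\,s^k(y)\,t_{2k}.$$
Now $t_{2k}=t_k\,\sigma_k\,s^k(t_k)$, and $B_k$ commutes with $s^k(B_k)$. So the last braid is conjugate to $(xt_k)\,s^k(t_ky)\,\sigma_k$. This consists of $xt_k$ and $t_ky$ side by side, joined by a single crossing. Its closure is therefore $\overline{xt_k}\,\#\,\overline{t_ky}=\phi(x)\#\phi(y)$. ∎

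**Notation 1.8:** Write $G_n$ additively, and let $f(x)\in G_n$ be the class of $\phi(x)$. The map $f:P\to G_n$ is onto, is constant on cosets of $\mathrm{LCS}_n(P)$, and satisfies $f(1)=0$. With $x$, $y$ and $h$ as in Proposition 1.7,
$$f(y\,hxh^{-1})=f(y)+f(x).\tag{1.9}$$

**Theorem 1.10:** $G_n$ is an abelian group.

*Proof:* We show by descending induction on $j\le n$ that $f(x)$ is invertible for every $x\in\mathrm{LCS}_j(P)$. For $j=n$ we have $f(x)=0$. For $j<n$, take $y=x^{-1}$ in (1.9) to get
$$f(x^{-1})+f(x)=f([x^{-1},h]).$$
The right side is invertible, since $[x^{-1},h]\in\mathrm{LCS}_{j+1}(P)$. Hence so is $f(x)$. The case $j=1$ is the theorem. ∎

## 2. CUBES AND VASSILIEV INVARIANTS

(2.1) We begin with two known facts, whose proofs are included for completeness. The first is the easy half of Theorem 0.2, from [12]. The second is a standard property of the lower central series [10, Theorem 5.4].

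**Proposition 2.2:** An invariant $v$ of order $<n$ takes equal values on $\mathrm{LCS}_n$-equivalent knots.

*Proof:* Set $v=0$ on links with more than one component, and extend $b\mapsto v(\overline b)$ linearly to $\mathbb ZB_k$. Let $J$ be the two-sided ideal generated by the elements $\sigma_i-\sigma_i^{-1}$. Then $J^n$ is spanned by the alternating sums of resolutions of braids with $n$ double points, so $v$ vanishes on $J^n$.

Let $H_m$ be the subgroup of those $x\in P_k$ with $x\equiv1$ modulo $J^m$. We have $H_1=P_k$, since $P_k$ is the normal closure of the $\sigma_i^2$ in $B_k$. The identity
$$[x,y]-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}$$
gives $[H_m,P_k]\subset H_{m+1}$. Hence $\mathrm{LCS}_n(P_k)\subset H_n$, and $pb-b\in J^n$ for all $p\in\mathrm{LCS}_n(P_k)$ and $b\in B_k$. ∎

**Lemma 2.3:** Let $G$ be a group generated by a set $S$. Put $S_1=S$ and $S_{j+1}=\{[c,a]:c\in S_j,\ a\in S\}$. Then $\mathrm{LCS}_j(G)$ is generated by $S_j$ together with $\mathrm{LCS}_{j+1}(G)$.

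*Proof:* This is clear for $j=1$. Assume it for $j$, and let $L$ be the subgroup generated by $S_{j+1}$ and $\mathrm{LCS}_{j+2}(G)$. It lies between $\mathrm{LCS}_{j+2}(G)$ and $\mathrm{LCS}_{j+1}(G)$, so it is normal. Both $S_j$ and $\mathrm{LCS}_{j+1}(G)$ are central modulo $L$. Hence so is $\mathrm{LCS}_j(G)$, which means that $\mathrm{LCS}_{j+1}(G)\subset L$. ∎

**Notation 2.4:** The functions $u:\{0,1\}^n\to P$ form a group under pointwise multiplication. Let $S$ be the set of functions that depend on at most one coordinate, and let $\Gamma$ be the subgroup generated by $S$. For $u\in\Gamma$ define
$$\Delta(u)=\sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}f(u(\epsilon))\ \in\ G_n .$$
The signs make sense by Theorem 1.10. If $u$ is independent of some coordinate, then the terms cancel in pairs and $\Delta(u)=0$. In particular $\Delta(1)=0$.

(2.5) Formula (1.9) carries over to $\Gamma$. Applied pointwise, $s$ is a homomorphism preserving $S$, so it maps $\Gamma$ into itself. Given $u,w\in\Gamma$, choose $k$ so that all their values lie in $P_k$, and put $h=s(w)\,s^2(w)\cdots s^{k-1}(w)\in\Gamma$. Applying (1.9) at each $\epsilon$ and summing with signs, we obtain
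$$\Delta(w\,huh^{-1})=\Delta(w)+\Delta(u).\tag{2.6}$$
The next proposition is the main step of the proof.

**Proposition 2.7:** $\Delta(u)=0$ for every $u\in\Gamma$.

*Proof:* We prove the following statement by descending induction on $j=n,\dots,1$:
$$\Delta(wu)=\Delta(w)\qquad\text{for all } w\in\Gamma \text{ and } u\in\mathrm{LCS}_j(\Gamma).\tag{$*_j$}$$
The proposition is the case $j=1$, $w=1$.

Every value of an element of $\mathrm{LCS}_n(\Gamma)$ lies in $\mathrm{LCS}_n(P)$, and $f$ is constant on the cosets of that subgroup. This proves $(*_n)$.

Let $j<n$ and assume $(*_{j+1})$. For $w\in\Gamma$ and $u\in\mathrm{LCS}_j(\Gamma)$, take $h$ as in (2.5). Then $w\,huh^{-1}=wu\,[u^{-1},h]$ and $[u^{-1},h]\in\mathrm{LCS}_{j+1}(\Gamma)$. So (2.6) and $(*_{j+1})$ give
$$\Delta(wu)=\Delta(w)+\Delta(u).\tag{2.8}$$
In particular, $\Delta$ is a homomorphism on $\mathrm{LCS}_j(\Gamma)$. It vanishes on $\mathrm{LCS}_{j+1}(\Gamma)$, by $(*_{j+1})$ with $w=1$. It also vanishes on $S_j$, because an element of $S_j$ depends on at most $j<n$ coordinates. By Lemma 2.3 it vanishes on all of $\mathrm{LCS}_j(\Gamma)$, and (2.8) becomes $(*_j)$. ∎

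**Theorem 2.9:** The map sending a knot to its class in $G_n$ is a Vassiliev invariant of order $<n$.

*Proof:* Take a singular knot with $n$ double points, and let $K$ be the resolution in which all of them become negative crossings. Next to each of these crossings place a small box around its two strands. Inserting $\sigma_1^2$ in the box turns the crossing $\sigma_1^{-1}$ into $\sigma_1$. By Lemma 1.5, with $x_i=e_i(\sigma_1^2)$,
$$K_\epsilon=K(\sigma_1^{2\epsilon_1},\dots,\sigma_1^{2\epsilon_n})=\phi(u(\epsilon)),\qquad\text{where } u(\epsilon)=x_1^{\epsilon_1}\cdots x_n^{\epsilon_n}\,y .$$
Each factor of $u$ depends on at most one coordinate, so $u\in\Gamma$. The alternating sum of the classes of the $K_\epsilon$ is $\Delta(u)$, which is $0$ by Proposition 2.7. ∎

*Proof of Theorem 0.2:* Proposition 2.2 shows that (b) implies (a). If (a) holds, apply it to the invariant of Theorem 2.9. Then $K_1$ and $K_2$ have the same class in $G_n$, and by Proposition 1.6 this is statement (b). ∎

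**Remark 2.10:** The invariant of Theorem 2.9 is additive under connected sum. So the proof also recovers [13, Theorem 2.43]: knots which agree on all additive invariants of order $<n$ agree on all invariants of order $<n$.
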